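# An elementary proof of the classification of equigenerated ideals with minimal F-pure threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of height $h$ generated by forms of degree $d$ in a polynomial ring over an algebraically closed field of characteristic $p>0$. Baily proved that $\operatorname{fpt}(I)=h/d$ if and only if the integral closure of $I$ is the $d$-th power of an ideal generated by linear forms. We give a short proof that replaces the convex geometry of the original by one count of linear equations. The same argument gives an explicit gap above $h/d$ that is independent of $p$ and of the number of variables.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a polynomial ring over $k$ in $N$ variables, with homogeneous maximal ideal $\mathfrak m$. The letters $q$ and $Q$ denote powers of $p$, and $J^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $J$. The *F-pure threshold* of a nonzero proper homogeneous ideal $I$ is

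$$
\operatorname{fpt}(I)=\sup\{\,a/q : I^a\not\subseteq \mathfrak m^{[q]}\,\}. \tag{1}
$$

This standard formula agrees with the original definition in [TW]; see [DN, Proposition 3.10]. It shows that the threshold does not depend on the choice of linear coordinates, and cannot increase when $I$ is restricted to a linear subspace.

We give a new proof of the following theorem.

**Theorem A** (Baily [B1, Theorem A]). *Let $I\subseteq R$ be a nonzero ideal of height $h$ generated by forms of degree $d\ge 1$. Then $\operatorname{fpt}(I)=h/d$ if and only if, in suitable linear coordinates, $\overline I=(x_1,\dots,x_h)^d$.*

### Previous results

Takagi and Watanabe proved the inequality $\operatorname{fpt}(I)\ge h/d$ [TW, Proposition 4.2]. The characteristic zero analogue of Theorem A follows from work of de Fernex, Ein and Mustață [dFEM, Theorem 3.5]. For a single form $f$ of degree $d$ that is not a power of a linear form, Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt proved the sharp bound $\operatorname{fpt}(f)\ge 1/(d-1)$ [K+, Theorem 3.1 and Remark 3.2].

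To my knowledge, the only previous proof of Theorem A in arbitrary height is the one in [B1]. The later classification in [B2] uses Theorem A as an input.

The proof in [B1] first treats complete intersections of height $N-1$. It forms a limiting Newton polytope from the initial ideals of the powers of $I$. It estimates the volume of a slice using Hilbert functions of powers of complete intersections and Davenport's lattice point theorem. It then applies Grünbaum's inequality and the classification of its equality cases. Passing to general ideals uses a further initial ideal computation, Rees's multiplicity theorem, and a Bertini theorem for essential codimension.

### What is new

The proof in Sections 2–4 uses none of these tools, and it does not reduce to complete intersections. The only fact about thresholds that it uses is (1). The Takagi–Watanabe inequality is reproved along the way.

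The main case has variables $x_1,\dots,x_h,y$. An elementary degree bound shows that, when the threshold is minimal, elements of $I^a$ cannot have small degree in $x$. The new step is a count of linear equations, which produces a nonzero form $w$ of small degree with $wx_i^q\in I^{\lfloor q/d\rfloor}$ for all $i$. If a generator $f$ involved $y$, then $w^d\,(f-f(x,0))^q$ would violate the degree bound.

Section 5 is not needed for Theorem A. It proves the following strengthening, which appears to be new for $h\ge2$:

$$
\operatorname{fpt}(I)\neq \frac hd\quad\Longrightarrow\quad \operatorname{fpt}(I)\ \ge\ \frac hd+\frac{1}{d\,h^2(2d+1)^h}.
$$

It also derives Baily's second theorem [B1, Theorem B] from our first lemma.

Some ideas are borrowed. As in [B1], we restrict to $h+1$ variables and place a zero of $I$ on a coordinate axis. Known zeros are also used to bound exponents in the proof of [K+, Theorem 3.1]. Finding an auxiliary polynomial by counting equations is the classical device of Thue and Siegel, and the role of $w$ resembles that of a multiplier in Hochster and Huneke's tight closure theory.

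## 2. A degree bound

Split the variables of $R$ into $x=(x_1,\dots,x_h)$ and a possibly empty list $y$. Put $\mathfrak p=(x_1,\dots,x_h)R$. Write $\deg_x u$ for the total degree of $u$ in the variables $x$, with $\deg_x0=-\infty$. A subscript, as in $R_t$, denotes a graded piece.

If an ideal $J\subseteq k[x]$ is generated by forms of degree $d$ and contains $(x)^C$, then

$$
(x)^{da+C}=J^a\,(x)^C\qquad\text{for all }a\ge0. \tag{2}
$$

Indeed, every form of degree $d+C$ lies in $J$. This gives the case $a=1$, and the rest follows by induction.

**Lemma 1.** *Let $J\subseteq R$ be an ideal with $\mathfrak p^t\subseteq J+(y)$. If $u\notin\mathfrak m^{[q]}$ and $uJ\subseteq\mathfrak m^{[q]}$, then $\deg_xu>h(q-1)-t$.*

*Proof.* Among the monomials of $u$ outside $\mathfrak m^{[q]}$, choose $x^\alpha y^\beta$ with $|\beta|$ least. Put $\gamma_i=q-1-\alpha_i$ and $M=x^{\alpha+\gamma}y^\beta$, so that $M\notin\mathfrak m^{[q]}$.

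If the conclusion fails, then $|\gamma|\ge t$, so $x^\gamma+r\in J$ for some $r\in(y)$. The monomial $M$ occurs in $ux^\gamma$. It does not occur in $ur$: that would require a monomial of $u$ that divides $M$, and so lies outside $\mathfrak m^{[q]}$, and has $y$-degree less than $|\beta|$. Hence $M$ occurs in $u(x^\gamma+r)\in uJ\subseteq\mathfrak m^{[q]}$, a contradiction. ∎

**Lemma 2.** *Let $I$ be generated by forms of degree $d$, and suppose $\mathfrak p^C\subseteq I+(y)$. Put $\eta=d\operatorname{fpt}(I)-h$ and $B=C+d+h$. Then for all $a\ge0$ and all $q$,*

$$
u\in I^a+\mathfrak m^{[q]}\ \text{ and }\ \deg_xu\le da-\eta q-B\quad\Longrightarrow\quad u\in\mathfrak m^{[q]}.
$$

*Moreover, $\eta\ge0$.*

*Proof.* Let $c=\operatorname{fpt}(I)$, and suppose $u\in I^a+\mathfrak m^{[q]}$ is not in $\mathfrak m^{[q]}$. By (1), the integer $b=\lfloor cq\rfloor+1-a$ is positive and $uI^b\subseteq\mathfrak m^{[q]}$. Applying (2) modulo $(y)$ gives $\mathfrak p^{db+C}\subseteq I^b+(y)$. By Lemma 1,

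$$
\deg_xu>h(q-1)-db-C\ \ge\ da-\eta q-B .
$$

This proves the implication. Taking $u=1$ and $a=0$ gives $\eta q>-B$ for every $q$, so $\eta\ge0$. ∎

## 3. The case of one extra variable

**Proposition 3.** *Let $R=k[x_1,\dots,x_h,y]$, where $y$ is a single variable. Let $I\subseteq\mathfrak p$ be generated by forms of degree $d$, and suppose $\mathfrak p^C\subseteq I+(y)$ for some $C$. If $\operatorname{fpt}(I)\le h/d$, then no element of $I_d$ involves $y$.*

*Proof.* Lemma 2 applies with $\eta=0$. Take $q$ large and put

$$
a=\lfloor q/d\rfloor,\qquad j=\lfloor q/(2d)\rfloor,\qquad\text{so that } j<a\le q.
$$

**Step 1. There is a nonzero $w\in R_j$ with $w\,\mathfrak p^{[q]}\subseteq I^a$.**

Let

$$
U=\{u\in R_{q+j}:\deg_xu\le da-B\},\qquad W=R_{q+j}\big/\big((I^a)_{q+j}+U\big).
$$

By (2) we have $\mathfrak p^{da+C}\subseteq I^a+(y)$. So a monomial of $x$-degree at least $da+C$ is congruent modulo $I^a$ to a form of the same degree and smaller $x$-degree. Repeating this reduction shows that $W$ is spanned by the monomials $x^\alpha y^{q+j-|\alpha|}$ with

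$$
da-B<|\alpha|<da+C.
$$

Therefore

$$
\dim W\le (B+C)(q+C)^{h-1},\qquad\text{whereas}\qquad \dim R_j=\binom{j+h}{h}\ge\frac1{h!}\Big(\frac q{2d}\Big)^h .
$$

For large $q$, the linear map $R_j\to W^{\oplus h}$ given by $w\mapsto(wx_1^q,\dots,wx_h^q)$ thus has a nonzero element $w$ in its kernel. This means that there are $u_i\in U$ with

$$
wx_i^q-u_i\in I^a\qquad(1\le i\le h).
$$

By Lemma 2, $u_i\in\mathfrak m^{[q]}$. We also have $u_i\in\mathfrak p^a$, because $I\subseteq\mathfrak p$ and $a\le q$. So every monomial of $u_i$ has $y$-degree at most $q+j-a<q$, and its $x$-degree is at most $da-B<q$. No such monomial lies in $\mathfrak m^{[q]}$. Hence $u_i=0$, which proves Step 1.

**Step 2. No $f\in I_d$ involves $y$.**

Write $f=f_0+g$ with $f_0=f(x,0)$. Then $f_0\in\mathfrak p^d$ and $\deg_xg\le d-1$. Since $f_0^q\in(\mathfrak p^{[q]})^d$, Step 1 gives $w^df_0^q\in I^{da}$. Also $f^q\in I^q\subseteq I^{da}$. Hence

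$$
u:=w^dg^q=w^df^q-w^df_0^q\in I^{da},\qquad \deg_xu\le dj+(d-1)q\le dq-\frac q2. \tag{3}
$$

As $da>q-d$, we have $\deg_xu\le d(da)-B$ once $q\ge2(d^2+B)$. Lemma 2, applied with exponent $da$, now gives $u\in\mathfrak m^{[Q]}$ for every $Q$. Thus $u=0$, and so $g=0$. ∎

## 4. Proof of Theorem A

Let $Z\subseteq k^N$ be the zero set of $I$. It is a cone of dimension $N-h$.

Every point $v\notin Z$ lies in an $h$-dimensional linear subspace $L$ with $L\cap Z=\{0\}$. To find $L$, intersect $N-h$ general hyperplanes containing the line $kv$. This line meets $Z$ only at $0$, so each hyperplane lowers the dimension of the intersection with $Z$ by one.

Choose coordinates in which one such $L$ is $\{y=0\}$. By the Nullstellensatz, $I+(y)$ contains a power of $\mathfrak p$. Lemma 2 then gives $\operatorname{fpt}(I)\ge h/d$.

Suppose that $\overline I=(x_1,\dots,x_h)^d$ in some coordinates. Then $I^a\subseteq(x_1,\dots,x_h)^{da}\subseteq\mathfrak m^{[q]}$ whenever $da\ge hq$. So $\operatorname{fpt}(I)=h/d$.

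Conversely, suppose that $\operatorname{fpt}(I)=h/d$. We claim that

$$
f(v+z)=f(v)\qquad\text{for all } f\in I_d,\ z\in Z,\ v\in k^N. \tag{4}
$$

We may assume $z\ne0$. Since $k^N\setminus Z$ is dense, we may also assume $v\notin Z$. Take $L\ni v$ as above, and choose coordinates $x_1,\dots,x_h,y$ on $L\oplus kz$ with $L=\{y=0\}$ and $kz=\{x=0\}$. Let $I'$ be the restriction of $I$ to this subspace. Then:

- $I'\subseteq(x_1,\dots,x_h)$, because $kz\subseteq Z$;
- $I'+(y)$ contains a power of $(x_1,\dots,x_h)$, because $L\cap Z=\{0\}$;
- $\operatorname{fpt}(I')\le\operatorname{fpt}(I)=h/d$, by (1).

By Proposition 3, the restriction of $f$ does not involve $y$. This proves (4).

Taking $v\in Z$ in (4) shows that the cone $Z$ is closed under addition. It is therefore a linear subspace, and we choose coordinates on $k^N$ with $Z=\{x_1=\dots=x_h=0\}$. By (4), $I_d\subseteq k[x_1,\dots,x_h]$. In particular $I\subseteq\mathfrak p^d$.

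The only common zero of $I_d$ in $k^h$ is the origin, so (2) gives $\mathfrak p^d\,\mathfrak p^C=I\,\mathfrak p^C$ for some $C$. By the determinant trick, $\mathfrak p^d\subseteq\overline I$. Finally, $\mathfrak p^d$ is integrally closed, because the $\mathfrak p$-adic order is a valuation. Hence $\overline I=\mathfrak p^d$. ∎

## 5. Two complements

### A uniform gap

Keeping the term $\eta q$ in Lemma 2 makes the proof quantitative. The constant below is not optimized, and for $h=1$ the bound of [K+] is better.

**Theorem 4.** *Let $I$ be as in Theorem A. If*

$$
\operatorname{fpt}(I)<\frac hd+\frac1{d\,h^2(2d+1)^h},
$$

*then $\overline I=(x_1,\dots,x_h)^d$ in suitable coordinates, and so $\operatorname{fpt}(I)=h/d$.*

*Proof.* By the argument of Section 4, it suffices to prove Proposition 3 under the weaker hypothesis $0\le\eta<h^{-2}(2d+1)^{-h}$. Keep the same $a$ and $j$.

In Step 1, define $U$ by the condition $\deg_xu\le da-\eta q-B$. The monomials spanning $W$ now have at most $\eta q+B+C$ different $x$-degrees, each less than $q+C$. So as $q\to\infty$,

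$$
h\dim W\le h(\eta q+B+C)\binom{q+C+h-1}{h-1}=\big(h^2\eta+o(1)\big)\frac{q^h}{h!}.
$$

Since $h^2\eta<(2d)^{-h}$, this is less than $\dim R_j$ for large $q$. The rest of Step 1 is unchanged, and (3) follows as before.

Suppose the form $u$ in (3) is nonzero. Its degree is $D=d(j+q)\le(d+\frac12)q$. For $n=\lfloor(Q-1)/D\rfloor$, the form $u^n\in I^{nda}$ has degree less than $Q$, so it is not in $\mathfrak m^{[Q]}$. Lemma 2 gives

$$
n\deg_xu>nd^2a-\eta Q-B.
$$

Divide by $n$ and let $Q\to\infty$ with $q$ fixed. Together with (3), this yields

$$
dq-\frac q2\ \ge\ \deg_xu\ \ge\ d^2a-\eta D\ \ge\ dq-d^2-\eta\Big(d+\frac12\Big)q .
$$

Since $\eta<1/(2d+1)$, this is false for large $q$. So $u=0$ and $g=0$. ∎

### The test ideal at the threshold

In this subsection $k$ is any $F$-finite field of characteristic $p$, which is the setting in which [B1] defines sharp $F$-purity. Let $I$ be a nonzero proper homogeneous ideal and let $c=\operatorname{fpt}(I)$. We use two standard facts.

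- For all large $Q$, the test ideal $\tau=\tau(I^c)$ is the smallest ideal $T$ with $I^{\lceil cQ\rceil}\subseteq T^{[Q]}$. It is homogeneous and proper. See [BMS, §2].
- If $(R,I^c)$ is sharply $F$-pure, then $I^{\lceil c(q-1)\rceil}\not\subseteq\mathfrak m^{[q]}$ for infinitely many $q$. This follows from the definition, because every $R$-linear map $F^e_*R\to R$ sends $F^e_*\mathfrak m^{[p^e]}$ into $\mathfrak m$.

**Theorem B** (Baily [B1, Theorem B]). *If $I$ is generated by forms of degree $d$ and $(R,I^c)$ is sharply $F$-pure, then $c\ge\operatorname{height}(\tau)/d$.*

*Proof.* For infinitely many $q$, there is a product $u$ of $\lceil c(q-1)\rceil$ elements of $I_d$ with $u\notin\mathfrak m^{[q]}$. For large $Q$,

$$
u^QI^{\lceil cQ\rceil}\subseteq I^{\lceil cqQ\rceil}\subseteq\tau^{[qQ]}.
$$

Flatness of Frobenius gives $I^{\lceil cQ\rceil}\subseteq(\tau^{[q]}:u)^{[Q]}$. By minimality of $\tau$, we get $u\tau\subseteq\tau^{[q]}\subseteq\mathfrak m^{[q]}$. This is the compatibility property of test ideals from [S], which [B1] also uses.

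Extend scalars to $\bar k$ and put $h=\operatorname{height}(\tau)$. Choose coordinates so that $\mathfrak p^t\subseteq\tau+(y)$ for some $t$, which does not depend on $q$. Lemma 1 gives

$$
d\lceil c(q-1)\rceil\ \ge\ \deg_xu\ >\ h(q-1)-t.
$$

Dividing by $q$ and letting $q\to\infty$ gives $dc\ge h$. ∎
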